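\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathscr{E}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\title{Nine concurrent exceptional curves on a del Pezzo surface of degree one meet in a torsion point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} concurrent exceptional curves, del Pezzo surfaces,\\ anticanonical pencil, Picard lattice, torsion points\end{center}

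\begin{abstract}
The anticanonical pencil of a del Pezzo surface of degree 1 defines an elliptic fibration. Desjardins and Winter proved that a point lying on 9 or more exceptional curves is torsion on its fiber. Their proof uses a computer-assisted classification of cliques in the $E_8$ root system, a computation for each of 18 cliques, and the theory of Mordell--Weil lattices. We replace all of this by one inequality in the Picard lattice: a linear relation between the roots attached to concurrent exceptional curves remains true when its coefficients are replaced by their absolute values. The argument has no case distinctions and works over every field. It also leads to a computer-free proof of their theorem on 8 concurrent curves.
\end{abstract}

\section{Introduction}

On an elliptic surface, a relation between sections specializes to a relation between points on each fiber. When all the sections involved pass through one point, we learn that some multiple of that point is zero, although the multiple may be the trivial one. This note is about ruling out that possibility for the elliptic surfaces that come from del Pezzo surfaces of degree 1.

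Let $S$ be a del Pezzo surface of degree 1 over a field $k$. Thus $S$ is smooth, projective and geometrically integral, $-K_S$ is ample, and $K_S^2=1$. An \textsl{exceptional curve}, or \textsl{line}, is an integral curve $e$ on $S_{\overline k}$ with $e^2=e\cdot K_S=-1$. Distinct lines that all contain a point $P$ are said to be \textsl{concurrent} in $P$. The pencil $|{-K_S}|$ has a single base point $\O$, and blowing it up produces an elliptic surface $\E\to\P^1$ whose zero section lies above $\O$. For $P\neq\O$ we write $P_\E$ for the point of $\E$ above $P$. Prompted by examples of Salgado and van Luijk \cite{SvL}, Desjardins and Winter considered the following problem.

\begin{question}
How many lines through a point $P$ does it take to force $P_\E$ to have finite order on its fiber?
\end{question}

Their main result, which also appears in \cite[Chapter 5]{Wthesis}, is that nine suffice.

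\begin{theorem}[{\cite[Theorem 1.4]{DW}}]\label{thm:nine}
Let $S$ be a del Pezzo surface of degree 1 over any field, and let $P$ be a point that lies on 9 or more lines of $S$. Then $P_\E$ is a torsion point of its fiber.
\end{theorem}

We give a proof that takes a few lines. The classes $r_i=e_i+K_S$ of nine lines $e_i$ through $P$ lie in a negative definite lattice of rank 8, so there is a non-trivial relation $\sum a_ir_i=0$. Because the lines meet, we have $r_i\cdot r_j\geq0$ for $i\neq j$, and this forces $\sum|a_i|r_i=0$. On the fiber of $P$, the last relation reads $(\sum|a_i|)P_\E=0$.

\begin{remark}\label{rem:earlier}
The idea of specializing a relation between nine lines is already in \cite[Remark~2.10]{DW}, along with the obstacle: the coefficients might add up to zero. Desjardins and Winter overcome it in \cite[Lemma 4.3]{DW}. They set aside the points on the ramification curve of the bi-anticanonical map. For the other points they use the computer-assisted classification in \cite{WvL} to place the lines in one of 18 maximal cliques of roots of $E_8$. They compute the kernels of the 18 Gram matrices with \texttt{magma}, find a suitable vector for every subset of at least nine vertices, and return to the fiber by means of Shioda's height pairing \cite{Shioda}. This is the only earlier proof that we know of; the later papers \cite{DFIW,vLdV} quote the theorem from \cite{DW}.

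Our proof uses no classification, computation, ramification curve or Mordell--Weil group, and it does not need to identify the lattice as $E_8$. The passage to absolute values is a classical device from the theory of reflection groups \cite[Chapter V, \S3.5, Lemma 3]{Bourbaki}; see also \cite[\S10.1]{Humphreys}. Restricting divisor classes to an anticanonical curve is standard as well; see for instance \cite{Looijenga}. What we add is the observation that concurrency supplies exactly the sign condition that the device requires.
\end{remark}

The number 9 cannot be lowered. Non-torsion points on 7 lines were found in \cite[Section~3]{DW}, and van Luijk and de Vries \cite{vLdV} recently found one on 8 lines. The possible configurations of 8 such lines were restricted in \cite[Theorem 1.6]{DW} by a computer enumeration. Our method recovers that result too, and shows that the shorter list given there for characteristic 0 is valid in all characteristics.

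\begin{theorem}\label{thm:eight}
Let $S$ be a del Pezzo surface of degree 1 over any field, and let $e_1,\ldots,e_8$ be lines concurrent in a point $P$ such that $P_\E$ is not torsion on its fiber. Then $e_i\cdot e_j\in\{1,2\}$ for $i\neq j$, and the graph that joins $e_i$ to $e_j$ when $e_i\cdot e_j=2$ is one of the 13 Dynkin diagrams
\begin{gather*}
E_8,\quad D_8,\quad A_8,\quad E_7+A_1,\quad E_6+A_2,\quad D_5+A_3,\quad A_7+A_1,\\
2A_4,\quad 2D_4,\quad D_6+2A_1,\quad A_5+A_2+A_1,\quad 2A_3+2A_1,\quad 4A_2.
\end{gather*}
\end{theorem}

Section \ref{sec:background} recalls the standard facts that we need, and Section \ref{sec:nine} proves Theorem \ref{thm:nine}. Section~\ref{sec:eight} is a supplement, on which that proof does not depend. It contains the proof of Theorem~\ref{thm:eight} and an example with 8 lines that can be checked by hand.

\section{Background}\label{sec:background}

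The order of a point does not change when the ground field is extended, so we assume from now on that $k$ is algebraically closed.

\subsection{Exceptional curves and the Picard lattice}

The surface $S$ is a blow-up of $\P^2$ in eight points \cite[Theorem 24.4]{Manin}. Hence $\Pic S$ has an orthogonal basis $\ell_0,\ldots,\ell_8$ with $\ell_0^2=1$ and $\ell_i^2=-1$ for $i\geq1$, in which $K_S=-3\ell_0+\ell_1+\cdots+\ell_8$. The group
$$\Lambda=\{D\in\Pic S\;|\;D\cdot K_S=0\}$$
is therefore free of rank 8. It is \textsl{negative definite}. Indeed, for a non-zero $D=d\ell_0-\sum_{i=1}^8m_i\ell_i$ in $\Lambda$ we have $3d=\sum m_i$, so the $m_i$ are not all zero. The Cauchy--Schwarz inequality gives $9d^2\leq8\sum m_i^2$, and so $D^2=d^2-\sum m_i^2<0$.

For lines $e$ and $e'$, the equalities $K_S^2=1$ and $e\cdot K_S=e'\cdot K_S=-1$ give
\begin{equation}\label{eq:product}
e+K_S\in\Lambda\qquad\mbox{and}\qquad(e+K_S)\cdot(e'+K_S)=e\cdot e'-1.
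\end{equation}

\subsection{The fibers of the elliptic surface}\label{sec:fibers}

The map $\E\to S$ identifies the fibers of $\E$ with the members $F$ of $|{-K_S}|$. From the model of $S$ as a sextic in $\P(2,3,1,1)$ \cite[Theorem III.3.5]{Kollar}, each $F$ is a Weierstrass cubic with $\O$ as its point at infinity. In particular $F$ is integral, though it may be singular. Its smooth points form a group $F^{\rm sm}$ with neutral element $\O$ under the chord and tangent law \cite[\S III.2]{Silverman}, and `torsion on its fiber' refers to this group. The map
\begin{equation}\label{eq:abel}
F^{\rm sm}\longrightarrow\Pic F,\qquad Q\longmapsto[Q-\O]
\end{equation}
is an injective homomorphism. For smooth $F$ this is \cite[Proposition III.3.4]{Silverman}, and the usual argument covers singular $F$ as well. Namely, three collinear smooth points form a divisor equivalent to $3\O$, which gives additivity. A function with Cartier divisor $Q-\O\neq0$ would define a finite birational morphism $F\to\P^1$, hence an isomorphism, whereas $F$ has arithmetic genus 1.

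\begin{lemma}\label{lem:restriction}
A line $e$ meets a member $F$ of $|{-K_S}|$ in exactly one point $Q$. This point is smooth on $F$ and different from $\O$, and $(e+K_S)|_F=[Q-\O]$ in $\Pic F$.
\end{lemma}

\begin{proof}
The integral curves $e$ and $F$ are distinct, since $e^2\neq F^2$. As $e\cdot F=1$, they meet in a single point $Q$, which is smooth on both, and $e|_F=[Q]$. In the same way, a second member of the pencil cuts out $\O$ on $F$, so $-K_S|_F=[\O]$. Finally, if $e$ contained $\O$, then the member of the pencil through any other point of $e$ would meet $e$ in two points.
\end{proof}

\section{The case of 9 or more lines: proof of Theorem \ref{thm:nine}}\label{sec:nine}

The theorem follows from a statement about any number of concurrent lines.

\begin{proposition}\label{prop:relation}
Let $e_1,\ldots,e_n$ be distinct lines through a point $P$, and put $r_i=e_i+K_S$. If $a_1,\ldots,a_n$ are integers with $a_1r_1+\cdots+a_nr_n=0$, then $(|a_1|+\cdots+|a_n|)P_\E=0$ on the fiber of $P_\E$.
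\end{proposition}

\begin{proof}
For $i\neq j$ the distinct curves $e_i$ and $e_j$ meet in $P$, so $r_i\cdot r_j=e_i\cdot e_j-1\geq0$ by (\ref{eq:product}). The element $D=\sum|a_i|r_i$ of $\Lambda$ therefore satisfies
$$D^2=D^2-\Big(\sum_i a_ir_i\Big)^2=\sum_{i\neq j}\big(|a_ia_j|-a_ia_j\big)\,r_i\cdot r_j\geq0.$$
Since $\Lambda$ is negative definite, we have $D=0$. Let $F$ be the member of $|{-K_S}|$ through $P$. By Lemma \ref{lem:restriction}, the point $P$ is smooth on $F$ and $r_i|_F=[P-\O]$ for every $i$. Hence
$$0=D|_F=(|a_1|+\cdots+|a_n|)\,[P-\O],$$
and the claim follows because (\ref{eq:abel}) is an injective homomorphism.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:nine}}}]
Choose nine lines $e_1,\ldots,e_9$ through $P$. Since $\Lambda$ has rank 8, there are integers $a_i$, not all zero, with $\sum a_i(e_i+K_S)=0$. By Proposition \ref{prop:relation}, the point $P_\E$ is killed by the positive integer $\sum|a_i|$.
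\end{proof}

\section{The case of 8 lines}\label{sec:eight}

In this section we use two more classical facts.
\begin{itemize}
\item[(a)] Up to sign, $\Lambda$ is the $E_8$ lattice. In particular it is even, unimodular, and generated by its \textsl{roots}, the elements of square $-2$. The roots are exactly the classes $e+K_S$ with $e$ a line \cite[\S\S23--26]{Manin}.
\item[(b)] A root subsystem of rank 8 in $E_8$ has one of the 13 types in Theorem \ref{thm:eight}, or type $8A_1$ or $D_4+4A_1$ \cite{BdS,Dynkin}.
\end{itemize}
The next proposition excludes the last two types. It takes the place of the determinant computations in \cite[Proposition 5.4]{DW}.

\begin{proposition}\label{prop:seven}
If $e_1,\ldots,e_7$ are lines concurrent in $P$ with $e_i\cdot e_j=1$ for all $i\neq j$, then $P_\E$ is torsion on its fiber.
\end{proposition}

\begin{proof}
Suppose not, and let $F$ be the member of $|{-K_S}|$ through $P$. The group $F^{\rm sm}$ is that of an elliptic curve, or it is isomorphic to $k^*$ or $(k,+)$ \cite[Proposition III.2.5]{Silverman}. In the last case $k$ has characteristic 0, because $P$ has infinite order. So the 2-torsion subgroup $F^{\rm sm}[2]$ has at most 4 elements. By (a) and Lemma \ref{lem:restriction}, restriction to $F$ defines, through (\ref{eq:abel}), a homomorphism $\chi\colon\Lambda\to F^{\rm sm}$ that vanishes on no root. The roots $r_i=e_i+K_S$ are pairwise orthogonal and satisfy $\chi(r_i)=P$.

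Identify $\mathbb F_2^7$ with the group of subsets $I$ of $\{1,\ldots,7\}$ under symmetric difference $\triangle$, and put $v_I=\frac12\sum_{i\in I}r_i$. The subsets with $v_I\in\Lambda$ form the kernel $V$ of the map $\mathbb F_2^7\to\Lambda/2\Lambda$ given by $I\mapsto\sum_{i\in I}r_i$. The image of this map is totally isotropic for the intersection pairing modulo 2, which is non-degenerate. Hence the image has dimension at most 4, and $V$ has at least 8 elements. For $I\in V$ the number $v_I^2=-|I|/2$ is an even integer, so $|I|$ is 0 or 4. Define
$$\tau(I)=\chi(v_I)-\tfrac{|I|}{2}P\qquad\mbox{for }I\in V.$$
We have $2\tau(I)=0$, and the identity $v_I+v_J=v_{I\triangle J}+\sum_{i\in I\cap J}r_i$ shows that $\tau\colon V\to F^{\rm sm}[2]$ is a homomorphism. Its kernel must contain a non-empty set, say $I=\{1,2,3,4\}$. Then
$$r=v_I-r_3-r_4=\tfrac12(r_1+r_2-r_3-r_4)$$
is a root with $\chi(r)=\tau(I)=0$, a contradiction.
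\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:eight}}}]
By Proposition \ref{prop:relation} the roots $r_i=e_i+K_S$ are linearly independent. For $i\neq j$ we have $r_i\cdot r_j\geq0$ by (\ref{eq:product}), and $r_i\cdot r_j<2$ by the Cauchy--Schwarz inequality, so $e_i\cdot e_j\in\{1,2\}$. Thus $(-r_i\cdot r_j)_{i,j}$ is a positive definite Cartan matrix, and the $r_i$ form a base of a root subsystem of rank 8 whose Dynkin diagram is the graph in the statement. The diagrams $8A_1$ and $D_4+4A_1$ both have seven pairwise non-adjacent vertices, which is impossible by Proposition \ref{prop:seven}. We conclude by (b).
\end{proof}

\begin{remark}
The 15 types in (b) correspond to the 15 graphs listed in \cite[Theorem 1.6]{DW}, where $8A_1$ and $D_4+4A_1$ have numbers 7 and 15. In the arXiv version, numbers 4 and 19 are drawn as $A_4+A_3+A_1$ and $A_4+D_4$. These have the non-square determinants 40 and 20, so they do not embed in $E_8$, and we read them as misprints for $2A_3+2A_1$ and $2D_4$.
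\end{remark}

We end with an example showing that Theorem \ref{thm:nine} is sharp, a fact first proved in \cite{vLdV} with the help of \texttt{magma}. Testing general position with the group law on a cubic is a familiar method; see for instance \cite[Proposition 3.2]{Karras} for cuspidal cubics.

\begin{example}
Let $C\subset\P^2$ be an elliptic curve in Weierstrass form with a point $T$ of infinite order, such as $y^2=x^3-2$ over $\Q$ with $T=(3,5)$. A plane curve not containing $C$ meets $C$ in points that, counted with multiplicity, add up to zero. Put $P_i=n_iT$, where
$$(n_1,\ldots,n_8)=(-2,1,4,7,10,13,16,19),\qquad n_1+\cdots+n_8=68.$$
The sum of any three or six of these numbers is positive, and so is $68+n_i$ for every $i$. Hence no three of the $P_i$ are collinear, no six lie on a conic, and no cubic through all eight is singular at one of them. Their blow-up $S$ is thus a del Pezzo surface of degree 1 \cite[II, Th\'eor\`eme 1]{Demazure}. We identify $C$ with its strict transform, which is a member of $|{-K_S}|$. The ninth base point of the pencil of cubics through the $P_i$ is $\O=-68T$.

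By (a), the classes $-K_S+\ell_i-\ell_{i+1}$ for $1\leq i\leq7$ and $-K_S+\ell_0-\ell_1-\ell_2-\ell_3$ are those of eight lines. A line of class $d\ell_0-\sum m_i\ell_i$ meets $C$ in the point $-\sum m_iP_i$. Since $n_{i+1}-n_i=3$ and $n_1+n_2+n_3=3$, all eight lines pass through $P=-71T$. The class $[P-\O]$ corresponds to $-3T$, so $P_\E$ has infinite order on its fiber. The graph of these eight lines is $E_8$.
\end{example}

\end{document}
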